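\documentclass[10pt,twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\z}{\bar 0}

\begin{document}
\title{The number of propelinear and transitive 1-perfect codes over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime power $q$, the numbers of nonequivalent propelinear and transitive $q$-ary $1$-perfect codes of length $N$ are found up to a factor $\exp(o(N))$, and up to a factor $\exp(O(\ln^2N))$ if $q$ is prime. Both are $q^{N^2/(2q^2)+O(N\ln N)}$, so the Krotov--Potapov lower bound has the right leading term. Over a non-prime field, additive base codes give a larger second term, which is optimal. Almost all transitive $1$-perfect codes are propelinear.
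\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{linear} code looks the same from each of its codewords. Many nonlinear codes share this property, with other isometries of the Hamming space in the role of translations. A code is \emph{transitive} if it is an orbit of a group of isometries. It is \emph{propelinear} \cite{RBH} if the group can be chosen to act on it regularly. The number of $1$-perfect codes is doubly exponential in the length \cite{Vas,Sch}, and it is natural to ask how many of them have such a group.

We answer this question over every finite field, up to a subexponential factor. We extend the quadratic construction of Krotov and Potapov \cite{KP} to additive base codes (Theorem~\ref{t:con}, Corollary~\ref{c:low}) and prove a matching upper bound for all transitive codes (Theorem~\ref{t:up}). Transitive $1$-perfect codes that are not propelinear exist \cite{MS}, but we show that their proportion is at most $q^{-\varepsilon N^2}$ (Theorem~\ref{t:all}).

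For $q=2$, lower bounds exponential in $\sqrt N$ were obtained in \cite{Pot,BMRS}. The best lower bound known to us is $q^{N^2/(2q^2)+O(N\ln N)}$, from \cite{KP}. Later constructions can be found in \cite{KP2,Mog}. The upper bounds in \cite{KP} are $\exp(O(N^2\ln^2N))$ for transitive codes and $\exp(O(N^2\ln N))$ for propelinear codes. The enumeration of permutation groups by Pyber \cite{Pyb} and by Roney-Dougal and Tracey \cite{RT} removes the logarithms: \cite[Theorem~2]{RT} yields $p^{q^2N^2/(4p^2)+O(N\ln N)}$, where $p$ is the characteristic. This exponent is still too large by a constant factor, equal to $q^2/2$ for prime $q$. As in \cite{RT}, we reduce to $p$-groups with short orbits. We then use the minimum distance to control how two orbits can interact.

Section~\ref{s:pre} gives the notation and some tools. The results are stated in Section~\ref{s:main}, where the lower bound is also proved. Section~\ref{s:cpl} treats two orbits. Theorems~\ref{t:all} and~\ref{t:up} are proved in Sections~\ref{s:all} and~\ref{s:up}. Section~\ref{s:rem} says what remains open.

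\section{Preliminaries}\label{s:pre}
Fix a field $F$ of order $q=p^e$, and put
\[
N=\frac{q^k-1}{q-1},\quad n=\frac{N-1}q,\quad m=n-k+1,
\]
and $\nu=(q-1)/(p-1)$. Asymptotic notation refers to $k\to\infty$, and constants may depend on $q$. The isometry group of the Hamming space $F^I$ is $\Aut(F^I)$. Two codes are \emph{equivalent} if an isometry maps one onto the other. A code is \emph{additive} if it is closed under addition.

A $1$-perfect (briefly, \emph{perfect}) code of length $N$ is a code with distance $3$ and $q^{N-k}$ words. Its dual distance is $q^{k-1}$, so its projection to fewer than $q^{k-1}$ coordinates is onto \cite{Del}.

\subsection{Vasil'ev--Sch\"onheim construction}
A \emph{cell} is a set of $q$ coordinates indexed by $F$. For a word $v=(v_\alpha)_{\alpha\in F}$ on a cell, put
\[
y(v)=\sum_\alpha v_\alpha,\qquad t(v)=\sum_\alpha\alpha v_\alpha .
\]
For a word on cells $j\in J$, let $y\in F^J$ be the vector of the values $y(v_j)$, and let $t=\sum_jt(v_j)$. The \emph{shift} $(\Pi^\beta v)_{\alpha+\beta}=v_\alpha$ keeps $y$ and adds $\beta y$ to $t$. For $\beta\in F^J$, the product $\Pi^\beta$ of the shifts of the cells adds $\beta\cdot y$ to $t$. The \emph{scaling} $v'_{\lambda\alpha}=\lambda^{-1}v_\alpha$ keeps $t$ and divides $y$ by $\lambda$.

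For $H\subset F^n$ and $f:H\to F$, define a code on $n$ cells and one more coordinate by
\[
C(H,f)=\{(v,z):\ y\in H,\ z=t+f(y)\}.
\]
It is perfect if $H$ is perfect \cite{Vas,Sch}.

\begin{lemma}\label{l:class}
A transitive code is equivalent to $C(H,f)$ for at most $Nq!\,n!\,(q(q-1))^n$ pairs $(H,f)$ with $H$ perfect, $\z\in H$, and $f(\z)=0$.
\end{lemma}
\begin{IEEEproof}
The code $C(H,f)$ determines $(H,f)$. Its words of weight $3$ with $z\ne0$ have $v_\alpha=c$ and $v_{\alpha'}=-c$ in one cell, and $z=(\alpha-\alpha')c$.

Suppose an isometry between two such codes fixes $\z$ and is trivial on the last coordinate. Then it preserves these words, so it permutes the cells. Within a cell, let it send the symbol $c$ in position $\alpha$ to $\psi_\alpha(c)$ in position $\pi(\alpha)$. We get $(\pi(\alpha)-\pi(\alpha'))\psi_\alpha(c)=(\alpha-\alpha')c$ for all $\alpha\ne\alpha'$. Hence $\pi$ is affine, and the map is a scaling followed by a shift. There are at most $n!(q(q-1))^n$ such isometries.

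Finally, an equivalence from a transitive code can be chosen to send a prescribed codeword to $\z$. The coordinate sent to the last one, with the map on its symbols, can be chosen in at most $Nq!$ ways.
\end{IEEEproof}

\subsection{Groups of isometries}
The group $\Aut(F^I)$ acts faithfully on $I\times F$, so its $p$-subgroups have order at most $2^{q|I|}$. If a group is transitive on a set of $p$-power size, then so are its Sylow $p$-subgroups. Fix a Sylow $p$-subgroup $\Sigma$ of $\Aut(F^N)$. Every transitive perfect code is thus equivalent to an orbit $P\z$ with $P\le\Sigma$.

A \emph{line} is a set of $q$ words that differ in one coordinate only. We identify a coordinate with the line through $\z$ in its direction. We often use two consequences of the connectivity of the Hamming graph. A group is transitive on $F^I$ if the orbit of $\z$ contains all words of weight $1$. A partition invariant under a transitive group has one class if some word has all its neighbors in its own class.

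Let $P\le\Aut(F^I)$, and let $A\subset I$ be invariant. Denote by $P_A$ the subgroup of all $g$ such that $g\z$ is supported on $A$, and by $P[A]$ its restriction to $A$. An invariant set $U$ is a \emph{base} of $P$ if the code $P\z$ has distance at least $3$ and projects onto $F^{I\setminus U}$.

\begin{lemma}\label{l:base}
Let $U$ be a base of $P$. For invariant $A\supset U$, the restriction $P_A\to P[A]$ is injective. If $I\setminus U$ is partitioned into invariant sets $O_i$, then $P_{U\cup O_i}$ is transitive on $F^{O_i}$, and these groups generate $P$.
\end{lemma}
\begin{IEEEproof}
Let $g$ be in the kernel. For each word $a$ of weight $1$ outside $U$ there is a codeword $\omega+a$ with $\omega\in F^U$. Its image is $\omega+ga$, so $ga=a$ by the distance. Hence $g=1$. The transitivity follows from the definition of a base. Multiplying any $g\in P$ by elements of the groups $P_{U\cup O_i}$, we can make $g\z$ vanish on the sets $O_i$ one at a time.
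\end{IEEEproof}

Kov\'acs and Newman \cite{KN} proved that a nilpotent transitive group of degree $d\ge2$ has $O(d/\sqrt{\ln d})$ generators. We need an intransitive version.

\begin{lemma}\label{l:gen}
A $p$-group of degree $d$ whose orbits are all longer than $L\ge2$ has $O(d/\sqrt{\ln L})$ generators.
\end{lemma}
\begin{IEEEproof}
Let $G$ be a transitive $p$-group on $\Omega$, and let $M\trianglelefteq G$. The tuples $(m_1g,\dots,m_pg)$ with $m_i\in M$, $g\in G$, together with the cyclic shift, generate a transitive $p$-group of degree $p|\Omega|$. The product $m_1\cdots m_p$ defines a homomorphism of it onto $M/[M,G]M^p$. By \cite{KN}, $M$ is therefore the normal closure of $O(|\Omega|/\sqrt{\ln|\Omega|})$ elements.

Apply this to each orbit, with $M$ induced by the kernel of the action on the preceding orbits. A set whose normal closure is a whole $p$-group generates that group.
\end{IEEEproof}

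\subsection{Semiquadratic functions}
A function on an additive code $H$ is \emph{semiquadratic} if it is the sum of a quadratic form over $F$ and an additive function. Put $D(s)=s(s+1)/2$ for odd $q$ and $D(s)=s(s-1)/2$ for even $q$.

\begin{lemma}\label{l:quad}
A function $f:H\to F$ is semiquadratic if and only if for every $c\in H$ there is a vector $\beta$ such that
\[
f(y+c)=f(y)+f(c)+\beta\cdot y\quad\text{for all }y\in H.
\]
If the $F$-span of $H$ has dimension $s$, then there are $q^{D(s)+\log_p|H|}$ such functions.
\end{lemma}
\begin{IEEEproof}
The necessity is clear. Conversely, the function $f(y+c)-f(y)-f(c)$ is symmetric, and in each argument it is a restriction of a linear function. Expanding in a basis of the span chosen from $H$, we extend it uniquely to a symmetric bilinear form on the span. For $p=2$, it vanishes when $y=c$, so the form is alternating. There are $q^{D(s)}$ such forms, and each is the polar form of a quadratic form. Two functions give the same form exactly when their difference is additive.
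\end{IEEEproof}

\subsection{Spreads and matchings}
Let $V$ be a space of dimension $e(k-1)$ over $\mathrm{GF}(p)$. A \emph{spread} is a set of $n$ subspaces of dimension $e$ that meet pairwise in zero. If the images of additive maps $\iota_1,\dots,\iota_n:F\to V$ form a spread, then the kernel of $y\mapsto\sum_j\iota_j(y_j)$ is an additive perfect code, cf.\ \cite{Lin}. Keevash, Sah, and Sawhney \cite[Corollary~1.3]{KSS} proved that, for $e\ge2$, the number of spreads is
\begin{equation}\label{e:kss}
\big(\Delta_0\exp(1-\nu+o(1))\big)^n ,
\end{equation}
where $\Delta_0$ is the number of $e$-dimensional subspaces containing a given nonzero vector.

The next lemma is Luria's bound \cite[Theorem~3.1]{Lur}. We repeat the entropy argument because our hypergraphs need not be regular or simple.

\begin{lemma}\label{l:ent}
Let a $\nu$-uniform hypergraph on $\nu l$ vertices, possibly with repeated edges, have degrees at most $\Delta$ and codegrees at most $\zeta\Delta$. Then it has at most $(\Delta\exp(1-\nu+o(1)))^l$ perfect matchings, where $o(1)\to0$ as $\zeta\to0$.
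\end{lemma}
\begin{IEEEproof}
Take a uniformly random perfect matching $M$, and give the vertices independent uniform labels in $[0,1]$. In decreasing order of labels, reveal the edge of $M$ at each vertex.

A vertex with label $\tau$ is still uncovered at its turn with probability $\tau^{\nu-1}$. Given this, an edge through it that meets $\nu$ different edges of $M$ avoids all revealed edges with probability $\tau^{\nu(\nu-1)}$. On average over the vertices, there are at most $\nu^2\zeta\Delta$ other edges through it. By the chain rule and Jensen's inequality, the entropy of $M$ is at most
\[
\nu l\int_0^1\tau^{\nu-1}\ln\big(\Delta(\tau^{\nu(\nu-1)}+\nu^2\zeta)\big)\,d\tau ,
\]
which is $l(\ln\Delta+1-\nu+o(1))$.
\end{IEEEproof}

\section{Main results}\label{s:main}
Put
\[
E=\begin{cases}
D(m)&\text{if }e=1,\\[1mm]
D(n)+(e-1)kn-\dfrac{(\nu-1)n}{\ln q}&\text{if }e\ge2.
\end{cases}
\]
In both cases, $E=n^2/2+O(kN)$.

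\subsection{Lower bound}
For linear $H$ and polynomial $f$ of degree at most $2$, the next statement is the main theorem of \cite{KP}. The same isometries work in our setting.

\begin{theorem}\label{t:con}
If $H\subset F^n$ is additive and $f$ is semiquadratic, then $C(H,f)$ is propelinear.
\end{theorem}
\begin{IEEEproof}
Let $B$ be the polar form of the quadratic part of $f$, and define $\beta(c)$ by $\beta(c)\cdot y=-B(c,y)$. For a codeword $u$ with $y(u)=c$, put $\Phi_u(x)=u+\Pi^{\beta(c)}x$. If $x$ is a codeword with $y(x)=y$, then the value of $z-t$ on $\Phi_u(x)$ is $f(c)+f(y)+B(c,y)=f(c+y)$. So $\Phi_u$ preserves the code, and $\Phi_u(\z)=u$. Shifts keep $y$, and $\beta$ is additive, so $\Phi_u\Phi_x=\Phi_{\Phi_u(x)}$.
\end{IEEEproof}

\begin{corollary}\label{c:low}
The number of nonequivalent propelinear perfect codes of length $N$ is at least $q^{E-O(k^2)}$ if $e=1$, and at least $q^{E-o(N)}$ if $e\ge2$.
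\end{corollary}
\begin{IEEEproof}
Each spread gives $n!\,|\mathrm{GL}_e(p)|^n$ tuples $(\iota_j)$. Each code $H$ comes from at most $|\mathrm{GL}(V)|=q^{O(k^2)}$ tuples. If $e=1$, there is one spread, and each $H$ carries $q^{D(m)+m}$ semiquadratic functions. The bound follows from Lemma~\ref{l:class}.

Let $e\ge2$. If $H$ does not span $F^n$, then there is a nonzero additive map $\pi:V\to F$ such that all $\pi\iota_j$ are $F$-linear. Fix the spread and $\pi$. At least half of the members of the spread are not contained in $\ker\pi$. For each of them, at most $q-1\le|\mathrm{GL}_e(p)|/2$ choices of $\iota_j$ make $\pi\iota_j$ linear. So the proportion of non-spanning tuples is at most $|V|^e2^{-n/2}=o(1)$.

A spanning $H$ carries $q^{D(n)+em}$ semiquadratic functions. It remains to combine Lemma~\ref{l:class}, formula (\ref{e:kss}), and
\[
\Delta_0|\mathrm{GL}_e(p)|=(1+o(1))(q-1)q^{(e-1)(k-1)} .
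\]
\end{IEEEproof}

\subsection{Upper bound}
\begin{theorem}\label{t:up}
The number of nonequivalent transitive perfect codes of length $N$ is at most $q^{E+O(k^2)}$ if $e=1$, and at most $q^{E+o(N)}$ if $e\ge2$.
\end{theorem}

Thus Corollary~\ref{c:low} and Theorem~\ref{t:up} are both sharp, for propelinear codes and for transitive codes alike.

\begin{theorem}\label{t:all}
There is $\varepsilon=\varepsilon(q)>0$ such that, for large $k$, the non-propelinear codes form a proportion at most $q^{-\varepsilon N^2}$ of the equivalence classes of transitive perfect codes of length $N$.
\end{theorem}

\section{Couplings}\label{s:cpl}
Let $U,O,O'$ be disjoint nonempty sets of coordinates, and put $X=F^O$, $W=F^{O'}$. Let $\Gamma\le\Aut(F^{U\cup O})$ and $\Gamma'\le\Aut(F^{U\cup O'})$ be $p$-groups with base $U$. A \emph{coupling} of them is a group $K\le\Aut(F^{U\cup O\cup O'})$ with base $U$ that preserves $O$ and $O'$ and satisfies
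\[
K[U\cup O]=\Gamma,\qquad K[U\cup O']=\Gamma'.
\]
Each statement below has a mirror image, with $X$ and $W$ interchanged.

By Lemma~\ref{l:base}, every $h\in\Gamma'$ extends to a unique element of $K_{U\cup O'}$. Let $\chi(h)$ be its action on $X$, and define $\chi'$ on $\Gamma$ symmetrically. The homomorphisms $\chi,\chi'$ determine $K$. For $h\in\Gamma'_U$, the value $\chi(h)$ does not depend on $K$: it is given by the unique element of $\Gamma_U$ that agrees with $h$ on $U$. So $K_U$ is the same for all couplings. Since $\Gamma'$ is generated by $\Gamma'_U$ and at most $q|O'|$ more elements, the number of couplings is bounded in terms of $q$, $|O|$, and $|O'|$.

\subsection{Comparing two couplings}
Let $G$ and $G'$ be the groups induced by $\Gamma$ on $X$ and by $\Gamma'$ on $W$. Let $G_0$ and $G'_0$ be their stabilizers of $\z$. A coupling $K$ is \emph{tame} if
\begin{itemize}
\item[(T1)] it induces $G$ on $X$ and $G'$ on $W$;
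\item[(T2)] no word of $K\z$ that vanishes on $U$ has weight exactly $1$ on $O$ or on $O'$.
\end{itemize}
For a tame $K$, put
\[
S(x,w)=\{\omega\in F^U:\ (\omega,x,w)\in K\z\}.
\]
These sets are nonempty, and $gS(x,w)=S(gx,gw)$ for $g\in K$. The sets $S(x,\z)$ and $S(\z,w)$ do not depend on $K$.

By (T1), both $K_U$ and $K_{U\cup O'}$ induce $G_0$ on $X$. Hence the kernel of the action of $K$ on $X$ is transitive on $W$. Write
\begin{align*}
x\equiv x_1&\quad\text{if }S(x,w)=S(x_1,w)\text{ for some }w,\\
x\sim x_1&\quad\text{if }S(x,w)=S(x_1,w_1)\text{ for some }w,w_1.
\end{align*}
Using that kernel, we may prescribe $w$ in both definitions. So $\equiv$ and $\sim$ are $G$-invariant equivalence relations. Distinct words with $x\equiv x_1$ are at distance at least $3$. By (T2), words with $x\sim x_1$ are never adjacent.

Let $\tilde K$ be another tame coupling. For $h\in\Gamma'$ with $h\z=w$ on $O'$, put
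\[
\gamma_w=\chi(h)\tilde\chi(h)^{-1}\in G_0 .
\]
This depends only on $w$. Define $\gamma'_x\in G'_0$ symmetrically. Since $S(\chi(h)x,w)=hS(x,\z)=\tilde S(\tilde\chi(h)x,w)$, we have
\begin{gather}
\tilde S(x,w)=S(\gamma_wx,w)=S(x,\gamma'_xw),\label{e:S}\\
\gamma_{hw}=\chi(h)\gamma_w\tilde\chi(h)^{-1}\quad(h\in\Gamma').\label{e:coc}
\end{gather}
In particular, $\gamma_wx\sim x$, and the partition of $W$ by the values of $\gamma$ is $G'$-invariant.

\begin{lemma}\label{l:line}
Let $x\in X$, and let $u'$ be a line through $\z$ in $W$. The words $\gamma_bx$, $b\in u'$, are either all $\equiv$-equivalent or pairwise non-equivalent. The first case holds if and only if $\gamma'_x$ preserves $u'$, and then $\gamma'_x$ fixes $u'$ pointwise.
\end{lemma}
\begin{IEEEproof}
Let $\z\ne b\in u'$. By (\ref{e:S}), $\gamma_bx\equiv x$ means that $\gamma'_xb=b$. Since $\gamma'_xb\sim b$, this holds exactly when $\gamma'_x$ preserves $u'$. So $\gamma_bx\equiv\gamma_{\z}x$ holds for all nonzero $b\in u'$ or for none.

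Now suppose $\gamma_{b_1}x\equiv\gamma_{b_2}x$ for distinct $b_1,b_2\in u'$. Take $h\in\Gamma'$ with $h\z=b_1$. By (\ref{e:coc}), the previous paragraph applies to the word $\tilde\chi(h)^{-1}x$ and the line $h^{-1}u'$. It shows that all $\gamma_bx$, $b\in u'$, are equivalent.
\end{IEEEproof}

Let $u\subset X$ and $u'\subset W$ be lines through $\z$. For $\z\neq a\in u$, the words $\gamma_ba$ have weight $1$ and are $\sim$-equivalent to $a$, so distinct ones lie on distinct lines. Lemma~\ref{l:line} and its mirror image leave two possibilities.
\begin{itemize}
\item The couplings \emph{agree at $(u,u')$}, that is, $S=\tilde S$ on $u\times u'$. Then all $\gamma_b$, $b\in u'$, fix $u$ pointwise, and all $\gamma'_a$, $a\in u$, fix $u'$ pointwise.
\item $S(a,b)\ne\tilde S(a,b)$ for all nonzero $a\in u$, $b\in u'$. Then the $q$ lines $\gamma_bu$, $b\in u'$, are distinct, and so are the $q$ lines $\gamma'_au'$, $a\in u$.
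\end{itemize}

\subsection{The number of couplings}
\begin{lemma}\label{l:count}
There are at most $q^{|O||O'|/q^2}$ tame couplings. Suppose that equality holds and that $G,G'$ are transitive on $O,O'$. Then $|O|=|O'|=q$, and two distinct tame couplings agree at no pair of lines.
\end{lemma}
\begin{IEEEproof}
Choose a coordinate $u_\Omega$ in each $G_0$-orbit $\Omega\subset O$ with $|\Omega|\ge q$. Split each $G'_0$-orbit on $O'$ of length at least $q$ into an invariant system of parts of size $q$, which is possible for a $p$-group. Choose $u'_1,\dots,u'_l$, one from each part, so that $l\le|O'|/q$. Fix $h_i\in\Gamma'$ such that $h_i\z$ is, on $O'$, a nonzero word of $u'_i$. To a coupling assign the table with entries
\[
\chi(h_i)^{-1}u_\Omega\in\Omega .
\]
Two couplings have the same entry exactly when they agree at $(u_\Omega,u'_i)$.

Suppose two tables coincide. For $a\in u_\Omega$, the elements $\gamma'_a$ fix all $u'_i$. The pointwise stabilizer of these coordinates in $G'_0$ has all orbits shorter than $q$. So the couplings agree at $(u_\Omega,u')$ for every $u'$. Agreement is invariant under $K_U$, and it is automatic on $G_0$-orbits shorter than $q$. Hence they agree everywhere. Then $\gamma_b=1$ for all $b$ of weight $1$, and $\gamma\equiv1$ by connectivity. Thus $\chi=\tilde\chi$, and likewise $\chi'=\tilde\chi'$. Since $|\Omega|\le q^{|\Omega|/q}$, there are at most $\prod_\Omega|\Omega|^l\le q^{|O||O'|/q^2}$ couplings.

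In the case of equality, $l=|O'|/q$, all orbits $\Omega$ have length at least $q$, and all tables occur. Fix $\Omega$, and take $|\Omega|$ couplings whose tables differ only in the entry $(\Omega,l)$. Compare them with one of them. For a nonzero $a\in u_\Omega$, the elements $\gamma'_a$ fix $u'_1,\dots,u'_{l-1}$, so they preserve the last part. They send $u'_l$ to distinct coordinates. Hence $|\Omega|=q$.

Suppose $\Omega\ne O$, and compare two of these couplings. For $b$ of weight $1$, the map $\gamma_b$ is trivial outside $\Omega$. By (\ref{e:S}), $\gamma'_x=1$ on the set $\Phi$ of words vanishing on $\Omega$. The setwise stabilizer of $\Omega$ is a proper subgroup of the $p$-group $G$, and $\Omega$ is one of its orbits. Take $g$ that normalizes this subgroup and is not in it. Then $g\Omega\cap\Omega=\emptyset$. So $\Phi$ and $g\Phi$ have a common word, and each neighbor of this word lies in one of the two sets. As $\gamma'$ is constant on both sets, it is constant on $X$, a contradiction.

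Thus $|O|=q$, and $|O'|=q$ by symmetry. The table has one entry, whose two lines may be chosen arbitrarily.
\end{IEEEproof}

\subsection{The case of equality}
To \emph{label} a set of $q$ coordinates as a cell means to index it by $F$ and to rename the nonzero symbols in each coordinate.

\begin{lemma}\label{l:cell}
In the equality case of Lemma~\ref{l:count}, let $K$ be a tame coupling. Then $O$ and $O'$ can be labeled as cells so that $G$ and $G'$ consist of maps $v\mapsto v^0+\Pi^\beta v$, and $K\z$ contains all words on $O\cup O'$ with $y=\z$ and $t=0$.
\end{lemma}
\begin{IEEEproof}
Let $\tilde K$ range over all $q$ tame couplings, including $K$. By a \emph{class} we mean a $\sim$-class. Let $Y,Y'$ be the sets of classes in $X,W$, with $0$ denoting the class of $\z$. Put $\bar X=X/{\equiv}$ and $\bar W=W/{\equiv}$.

\emph{Step 1: there are $q$ classes, each with $q$ points of $\bar X$.}
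Let $a\in X$ and $b\in W$ have weight $1$. The $q$ sets $\tilde S(a,b)$ are distinct. So the words $\gamma_ba$ are all the words of weight $1$ in the class of $a$, one on each line through $\z$. Thus all lines through $\z$ meet the same $q$ classes. By invariance and connectivity, every line meets every class exactly once.

Now write the family of the sets $\tilde S(a,b)$ in the two ways given by (\ref{e:S}), and move $(\z,\z)$ by an element of $K$ to any $(x_0,w_0)$. For $x$ adjacent to $x_0$ and $w$ adjacent to $w_0$, we obtain
\[
\{S(x_1,w)\}_{x_1}=\{S(x,w_1)\}_{w_1}.
\]
Here $x_1\sim x$ runs over neighbors of $x_0$, and $w_1\sim w$ runs over neighbors of $w_0$. The right side does not involve $x_0$. So the $q$ points of $\bar X$ represented by the words $x_1$ depend only on $x$. They are the same for two words of one class at distance $2$, as a common neighbor shows. Any two words of one class are joined by such steps: correct one coordinate, and return to the class along another. This proves the claim.

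\emph{Step 2: a group acting on each class.}
Fix $w$. Each $w_1\sim w$ defines a permutation $\theta$ of $\bar X$ by $S(\theta x,w)=S(x,w_1)$. We get a set $\Theta$ of $q$ permutations, sharply transitive on each class. It does not depend on $w$, because the kernel of $K$ on $X$ is transitive on $W$. So each $\theta\in\Theta$ determines a permutation $\theta'$ of $\bar W$ with
\begin{equation}\label{e:th}
S(\theta x,w)=S(x,\theta'w)\quad\text{for all }x,w.
\end{equation}
It follows that $\Theta$ is a group, normalized by $G$. The map $\theta\mapsto\theta'$ is a $K$-equivariant anti-isomorphism onto the mirror group $\Theta'$.

\emph{Step 3: $\Theta$ is abelian.}
Let $x\sim\z$. If the second case of Lemma~\ref{l:line} held for $x$ and some $u'$, the words $\gamma_bx$ would cover the class $0$ in $\bar X$. Then $\gamma_bx\equiv\z$ for some $b$, so $x\equiv\z$, which puts us in the first case. Hence $\gamma'_x=1$. By invariance, $\gamma'_x$ depends only on the class $\xi$ of $x$. Similarly, $\gamma_w$ depends only on the class $\eta$ of $w$.

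By (\ref{e:S}) and (\ref{e:th}), $\gamma_\eta$ acts on the class $\xi$ as an element $\mu(\xi,\eta)\in\Theta$, and $\gamma'_\xi$ acts on $\eta$ as $\mu(\xi,\eta)'$. For $\tilde K\ne K$, Lemma~\ref{l:line} shows that $\mu$ is bijective in each argument when the other is nonzero. Now $\gamma_\eta$ normalizes $\Theta$ and is trivial on the class $0$, so it centralizes $\Theta$. Thus all values of $\mu$ are central, and $\Theta$ is abelian.

\emph{Step 4: $G_0$ is abelian and regular on $O$.}
Let $\Lambda$ consist of the elements of $G_0$ that act on each class as an element of $\Theta$. As $G_0$ is faithful on $\bar X$, the group $\Lambda$ is abelian. It contains all $\gamma_\eta$, so it is transitive on $O$. An element that fixes all classes and all lines through $\z$ is trivial, so $\Lambda$ is regular on $O$. Hence $\gamma_\eta$ runs through $\Lambda$ when $\tilde K$ varies and $\eta\ne0$ is fixed, and also when $\eta$ varies and $\tilde K\ne K$ is fixed.

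The $p$-group $K_U$ fixes some class $\eta\ne0$. By (\ref{e:coc}), it centralizes $\gamma_\eta$ for every $\tilde K$. So $G_0$ centralizes $\Lambda$, and the stabilizer $G_1\le G_0$ of one line through $\z$ fixes all such lines. The $p$-group $G_1$ fixes some class $\xi\ne0$. It then fixes all words of weight $1$ in $\xi$, which represent all points of $\xi$. Therefore $G_1$ centralizes $\Theta$. For $g\in G_1$, commutation with $\gamma_\eta$ now gives $\mu(g\xi_1,\eta)=\mu(\xi_1,\eta)$ for all $\xi_1$. So $g$ fixes all classes, and $g=1$. Thus $G_0=\Lambda$, and likewise $G'_0=\Lambda'$.

\emph{Step 5: the field.}
The group $\Gamma$ acts on $W$ through $\Lambda'$, which centralizes $\Theta'$. So $G$ centralizes $\Theta$. Since $\Lambda'$ is abelian, the mirror image of (\ref{e:coc}) reads $\gamma'_{gx}=\gamma'_{g\z}\gamma'_x$. For $\tilde K\ne K$, the map $\xi\mapsto\gamma'_\xi$ is a bijection $Y\to\Lambda'$. Hence $G$ acts on $Y$ as a regular abelian group. This makes $Y$, and similarly $Y'$, an abelian group, and every $\mu$ is additive in both arguments.

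Fix one $\tilde K\neq K$, and write $\xi*\eta$ for its map $\mu$. By Step~4, the map of any coupling can be written as
\[
\mu(\xi,\eta)=(\lambda\xi)*\eta=\xi*(\lambda^*\eta),
\]
with endomorphisms $\lambda$ of $Y$ and $\lambda^*$ of $Y'$. The endomorphisms $\lambda$ that have such a partner $\lambda^*$ form a ring with at least $q$ elements. If $\lambda\xi=0$ for some $\xi\ne0$, then $\lambda^*=0$ and so $\lambda=0$. The ring is therefore a finite division ring, that is, a field, and $Y$ has dimension $1$ over it.

Identify $Y$ with $F$ accordingly, and fix $\eta_0\ne0$. Identify $F$ with $\Theta$ by $\xi\mapsto\xi*\eta_0$, and with $Y'$ by $\lambda\mapsto\lambda^*\eta_0$. Identify $\Theta'$ with $\Theta$ by (\ref{e:th}). Then $\xi*\eta=\xi\eta$.

\emph{Step 6: coordinates.}
Identify $\bar X$ with the plane $F^2$ of pairs $(y,t)$. Here $y$ is the class, $\Theta$ acts by addition to $t$, and a fixed line $u$ through $\z$ has $t=0$. The group $G_0$ consists of the maps $(y,t)\mapsto(y,t+\beta y)$.

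For each $a\in u$, some $g\in G$ sends $\z$ to $a$ and preserves $u$, because $G_0$ is transitive on the lines through $\z$. This $g$ acts as $(y,t)\mapsto(y+c,t)$. Such elements generate $G$ together with $G_0$. So all elements of $G$ act as
\[
(y,t)\mapsto(y+c,\ t+\beta y+\kappa),
\]
and every line of $X$ maps onto a non-vertical line of $F^2$.

A two-dimensional face of $X$ has diameter $2$, so it maps bijectively onto $F^2$. Its parallel lines therefore have parallel images, and its parallel edges have equal increments of $(y,t)$. Index each coordinate by the slope of its lines, and name each symbol by the value of $y$ on the corresponding word of weight $1$. Then $(y,t)=(y(v),t(v))$. An element of $G$ adds $\beta$ to all slopes and keeps the increments of $y$, so it is $v\mapsto v^0+\Pi^\beta v$.

Label $O'$ in the same way. If $y(x)=y(w)=0$ and $t(x)+t(w)=0$, then (\ref{e:th}) gives $S(x,w)=S(\z,\z)\ni\z$.
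\end{IEEEproof}

\section{Proof of Theorem~\ref{t:all}}\label{s:all}
\subsection{Systems of cells}
Let $P$ be a $p$-group such that $C=P\z$ is perfect of length $N$, with $k\ge3$. A \emph{system} is a set $J$ of $P$-orbits of length $q$ on the coordinates that can be labeled as cells so that
\begin{itemize}
\item $P$ acts on each cell by maps $v\mapsto v^0+\Pi^\beta v$;
\item $C$ contains the set $\mathcal K$ of all words supported on these cells with $y=\z$ and $t=0$.
\end{itemize}
Shifts preserve $\mathcal K$, so $g\mathcal K=g\z+\mathcal K$ for $g\in P$. Hence $C+\mathcal K=C$.

Two orbits are \emph{linked} if they form a system. The \emph{defect} of $P$ is the number of coordinates outside a largest system.

\begin{lemma}\label{l:merge}
If an orbit $O$ is linked to a member of a system $J$, then $J\cup\{O\}$ is a system.
\end{lemma}
\begin{IEEEproof}
That member $O'$ has two labelings, with coordinates $(y_1,t_1)$ from the link and $(y_2,t_2)$ from $J$. By the Singleton bound, in either labeling the codewords supported on $O'$ are exactly the words with $y=t=0$. The fibers of $(y,t)$ are the images of this code under $P$, so they are the same for both labelings.

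The resulting permutation of $F^2$ fixes the origin. It permutes the non-vertical lines, which are the images of the lines of $F^{O'}$, and hence also the vertical lines. So it is semilinear. On the axis $y=0$ we thus have $t_2=\lambda\phi(t_1)$, for some $\lambda\neq0$ and some automorphism $\phi$ of $F$.

Relabel $O$ by $v'_{\lambda\phi(\alpha)}=\phi(v_\alpha)$. Now the words on $O\cup O'$ with $y=\z$ and $t=0$ are codewords, with $O'$ labeled as in $J$. Adding $\mathcal K$ to them gives all the required words.
\end{IEEEproof}

\subsection{Counting groups}
Fix $L\ge q$, and call an orbit on coordinates \emph{long} if its length exceeds $L$. In the next lemma, constants may depend on $L$.

\begin{lemma}\label{l:groups}
Fix a $p$-subgroup of $\Aut(F^I)$, where $|I|\le N$. Consider its subgroups $P$ that have $M$ coordinates in long orbits and for which $P\z$ has distance at least $3$ and at least $q^{|I|-k}$ words.

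{\rm(a)} Their number is at most $q^{|I|^2/(2q^2)+O((M+k)N)}$.

{\rm(b)} If $|I|=N$, at most $q^{n^2/2-\varepsilon_1\rho N+O((M+k)N)}$ of them have defect $\rho$, where $\varepsilon_1>0$ is a constant.
\end{lemma}
\begin{IEEEproof}
\emph{A base.} List the orbits as $A_1,A_2,\dots$. The size of $P\z$ is the product over $i$ of the sizes of the orbits of $\z\in F^{A_i}$ under $P_{A_1\cup\dots\cup A_i}$. These sizes are powers of $p$, so at most $ek$ of them are less than $q^{|A_i|}$. Let $U$ be the union of these $A_i$ and the long orbits. Choosing the values on the other orbits from the last to the first, we see that $U$ is a base. Also, $|U|\le M+ekL$.

\emph{A description of $P$.} Order the orbits outside $U$ as $O_1,O_2,\dots$, and put $U_i=U\cup O_1\cup\dots\cup O_{i-1}$. The orbits, their order, and $U$ take $O(kN)$ bits to record.

The restrictions of $P$ to invariant sets $A$ lie in known $p$-groups of order at most $2^{q|A|}$. So $P[U]$ has $O(|U|)$ generators and takes $O(|U|^2)$ bits. Each $P[U\cup O_j]$ takes $O(|U|+1)$ more bits: record the action of these generators on $O_j$, and at most $qL$ further generators.

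For $i<j$, the group $P[U_{i+1}\cup O_j]$ is a coupling of $P[U_i\cup O_i]$ and $P[U_i\cup O_j]$. Specifying these couplings for $i=1,2,\dots$ determines $P$. We show that, for a suitable order, almost all of them are tame.

\emph{A random order.} For an orbit $O$ and a word $x$ on it, at most one word $b$ of weight $1$ outside $O$ makes $x+b$ a codeword. So (T2) fails for $O(N)$ pairs.

For a set $\mathcal S$ of orbits other than $O$, let $G(O,\mathcal S)$ be the group induced on $F^O$ by $P_A$, where $A$ is the union of $U$, $O$, and the members of $\mathcal S$. As $\mathcal S$ grows, this group can increase at most $qL$ times. Order the orbits at random, and put $\mathcal S_i=\{O_1,\dots,O_{i-1}\}$. Condition (T1) fails for $(i,j)$ only if adding $O_i$ to $\mathcal S_i$ enlarges $G(O_j,\mathcal S_i)$, or adding $O_j$ enlarges $G(O_i,\mathcal S_i)$. For each $j$, the first event occurs for at most $qL$ values of $i$. The second has the same probability, by interchanging $O_i$ and $O_j$. So the expected number of non-tame pairs is $O(N)$.

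Take an order with $O(N)$ such pairs, and list them in $O(kN)$ bits. Each has a bounded number of couplings. Lemma~\ref{l:count}, applied to the other pairs, gives (a).

\emph{The saving in (b).} Call $(i,j)$ \emph{full} if $G(O_i,\mathcal S_i)$ and $G(O_j,\mathcal S_i)$ are the whole groups induced by $P$. By Lemma~\ref{l:base}, each $O$ has a set $\mathcal S(O)$ of at most $qL$ orbits for which $G(O,\mathcal S(O))$ is the whole group. Exclude the $O(N)$ pairs in which one orbit belongs to the set of the other. Any remaining pair is full with probability at least $p_0=1/(2qL+2)!$.

Let $J$ be a largest system, and let $O\notin J$. By Lemma~\ref{l:merge}, the orbits linked to $O$ lie in one system disjoint from $J$. They therefore cover at most $N/2$ coordinates. So there are at least $\rho N/(4L^2)-O((M+k)N)$ non-linked pairs outside $U$. With probability at least $p_0/2$, a proportion at least $p_0/2$ of those not excluded are full. By Markov's inequality, some order has this property and also has only $O(N)$ non-tame pairs.

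Consider a tame, full, non-linked pair. By Lemmas~\ref{l:count} and~\ref{l:cell}, its number of tame couplings is strictly less than $q^{|O_i||O_j|/q^2}$. Since $|O_i|,|O_j|\le L$, it is less by a constant factor.

Thus, in the tree of successive choices of couplings, the product of the branching numbers on the path to $P$ is at most $Z=q^{n^2/2-\varepsilon_1\rho N+O((M+k)N)}$. A random descent reaches each such leaf with probability at least $1/Z$, so there are at most $Z$ of them.
\end{IEEEproof}

\begin{lemma}\label{l:defect}
For some constant $\varepsilon_2>0$, the number of perfect codes $P\z$ such that $P\le\Sigma$ has defect $\rho$ is at most $q^{n^2/2-\varepsilon_2\rho N+O(kN)}$.
\end{lemma}
\begin{IEEEproof}
Let $A$ be the union of the long orbits, and let $M=|A|$. By Lemma~\ref{l:gen}, the action of $P$ on $A\times F$ is generated by a set $\mathcal Y\subset P$ of size $O(M/\sqrt{\ln L})$, with a constant independent of $L$. Since $|\Sigma|\le q^{qN}$, we can fix $L$ so that $\mathcal Y$ has at most $q^{MN/(4q^2)}$ possible values.

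Let $C'$ be the set of codewords vanishing on $A$. Then $P\z=\langle\mathcal Y\rangle C'$. The code $C'$ has at least $q^{N-M-k}$ words, and it is the orbit of $\z$ under a group with no long orbits outside $A$. By Lemma~\ref{l:groups}(a), the number of codes with a given $M$ is at most $q$ to the power
\[
\frac{(N-M)^2}{2q^2}+\frac{MN}{4q^2}+O(kN)\le\frac{n^2}2-\frac{MN}{4q^2}+O(kN).
\]
Use this bound when $M\ge\varepsilon_3\rho$, for a small constant $\varepsilon_3$, and use Lemma~\ref{l:groups}(b) otherwise.
\end{IEEEproof}

Now suppose $P$ has defect less than $q^{k-1}$. The cells of a largest system $J$ then form a base. The shift parts of the elements of $P$ define a homomorphism $\beta:P\to F^J$. By Lemma~\ref{l:base}, it is injective on the stabilizer $P^0$ of $\z$. Take an additive complement of $\beta(P^0)$ in $F^J$. Its preimage is a complement of $P^0$ in $P$, so it acts regularly on the code.

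Hence a non-propelinear code requires defect at least $q^{k-1}>N/2$. Theorem~\ref{t:all} follows from Lemma~\ref{l:defect} and Corollary~\ref{c:low}.

\section{Proof of Theorem~\ref{t:up}}\label{s:up}
By Lemma~\ref{l:defect}, all but at most $q^E$ classes contain a code $C=P\z$ with defect $O(k)$. Let $J$ be a largest system, with $n-\delta$ cells. Let $R$ be the set of the other coordinates, so that $|R|=q\delta+1=O(k)$. From here on we count codes rather than groups.

\subsection{Slices}
Since $C+\mathcal K=C$, we may regard $C$ as a set of triples $(x,y,t)\in F^R\times F^J\times F$. An element $g\in P$ acts by
\[
(x,y,t)\mapsto(gx,\ y+c(g),\ t+\beta(g)\cdot y+\kappa(g)),
\]
where $c$ and $\beta$ are homomorphisms. The \emph{slice} over $x$ is the set of pairs $(y,t)$ with $(x,y,t)\in C$. All slices are nonempty.

A nonzero pair $(y,t)$ in which $y$ has weight at most $2$ is realized by a word of weight at most $2$. If $y$ has weight $1$, it is realized by a word of weight $1$. So the distance $3$ implies the following.
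\begin{itemize}
\item Each slice is the graph of a function on a code with distance at least $3$.
\item The slices over words at distance $1$ or $2$ are disjoint.
\item The slice over a word of weight $1$ contains no pair with $y$ of weight $1$.
\end{itemize}

Let $P^\circ$ be the stabilizer of $\z\in F^R$. The slice over $\z$ is the graph of a function $f_0$ on the additive code $H=c(P^\circ)$. Comparing sizes gives $|F^J/H|=q^{k-1}$. By Lemma~\ref{l:quad}, $f_0$ is semiquadratic. Fix a semiquadratic extension $f$ of $f_0$ to $F^J$, depending only on $(H,f_0)$, and put $\tau=t-f(y)$. Then $g$ acts by
\[
(x,y,\tau)\mapsto(gx,\ y+c(g),\ \tau+\psi(g)\cdot y+\kappa'(g)),
\]
where $\psi:P\to F^J$ is a homomorphism. The slice over $\z$ becomes $H\times\{0\}$. So $\kappa'$ vanishes on $P^\circ$, and $\psi(P^\circ)\subset H^\perp$. Put $r=\dim H^\perp\le k-1$.

Let $H_1$ be the largest $F$-subspace of $H$. It is the intersection of $e$ scalar multiples of $H$, so it has codimension $O(k)$. For $x=g\z\in F^R$, put $\sigma(x)=c(g)+H$, and let $\ell_x$ be the linear function $y\mapsto\psi(g)\cdot y$ on $H_1$. Both depend only on $x$, and
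\begin{equation}\label{e:hom}
\sigma(gx)=\sigma(g\z)+\sigma(x),\qquad \ell_{gx}=\ell_{g\z}+\ell_x .
\end{equation}
The slice over $x$ is the graph of an affine function on the coset $\sigma(x)$. If $a,a'$ have weight at most $1$ and $\sigma(a)=\sigma(a')$, then $\ell_a=\ell_{a'}$, since otherwise their slices would meet.

Let $d$ be the dimension of the span of the functions $\ell_a$, where $a$ has weight $1$.

\begin{lemma}\label{l:ext}
Given $\delta$, $H$, $f_0$, and $d$, there are at most $q^{dn+O(k^2)}$ possible codes $C$.
\end{lemma}
\begin{IEEEproof}
For each of the $O(k)$ words $a\in F^R$ of weight $1$, choose $g_a\in P$ sending $\z$ to $a$ on $R$. Multiplying by $P^\circ$, we make $c(g_a)$ a prescribed representative of $\sigma(a)$. The elements $g_a$ generate a group transitive on $F^R$. So $C$ is determined by their action on the triples with $y$ in the span of $H$ and all $c(g_a)$.

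Their restrictions to $R$ lie in a Sylow $p$-subgroup of $\Aut(F^R)$ and take $O(k^2)$ bits in all. The values $\sigma(a)$ and $\kappa'(g_a)$ also take $O(k^2)$ bits. So do the values of the functions $\psi(g_a)\cdot y$ on a complement of $H_1$ in that span. Finally, the family $(\ell_a)$ of rank $d$ has at most $q^{dn+O(k^2)}$ values.
\end{IEEEproof}

\begin{lemma}\label{l:rank}
If $e=1$, then $d\le\delta$. If $e\ge2$, then
\[
d\le\delta+er\quad\text{and}\quad d\le\delta+(1-1/p)er+O(1).
\]
\end{lemma}
\begin{IEEEproof}
Let $e=1$, and put $\Phi(x)=(\sigma(x),\ell_x)$. By (\ref{e:hom}), for every additive character $\omega$, the function $\omega(\Phi(x))$ is an eigenfunction of the Hamming graph. Its eigenvalue is $\sum_a\omega(\Phi(a))$, summed over the words of weight $1$, so this sum is an integer. By Galois conjugation, the multiset of the values $\Phi(a)$ is invariant under multiplication by nonzero scalars.

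The coset $\sigma(a)$ is none of the $(n-\delta)(q-1)$ cosets containing a word of weight $1$. So it takes at most $\delta(q-1)$ nonzero values. It determines $\ell_a$, and $\ell_a=0$ when $\sigma(a)=0$. Hence the values $\Phi(a)$ lie in $\delta$ one-dimensional subspaces, and $d\le\delta$.

Let $e\ge2$. Put
\[
Z=\{h\in P^\circ:\ c(h)\in H_1,\ \psi(h)=0\}.
\]
The group $c(Z)$ has index at most $q^r$ in $H_1$. An element $h\in Z$ preserves $\sigma$ and translates the slices by $(c(h),0)$. So, for $a$ of weight $1$,
\begin{equation}\label{e:fix}
ha=a\iff\ell_a(c(h))=0 .
\end{equation}

Call a line through $\z$ in $F^R$ \emph{special} if it contains a nonzero word $a$ with $\sigma(a)=0$. There are at most $q-1$ such words, since their slices and the slice over $\z$ are disjoint graphs on $H$. By (\ref{e:fix}), $Z$ fixes these words, so it preserves each special line.

Choose a basis $\ell_{a_1},\dots,\ell_{a_d}$ of the span, beginning with a basis for the words on special lines. Call these first indices \emph{early}, and the others \emph{late}. There are at most $(q-1)^2$ early indices. Let $Z_i$ be the stabilizer of $a_1,\dots,a_{i-1}$ in $Z$, and let $l_i=|Z_ia_i|$. By (\ref{e:fix}), $l_i$ divides $q$. Also, $\prod_il_i$ is the size of the image of $c(Z)$ under the surjection $(\ell_{a_i})_i:H_1\to F^d$. Hence
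\begin{equation}\label{e:def}
\sum_i\log_p(q/l_i)\le er .
\end{equation}
For early $i$, the orbit of $a_i$ lies in one line and misses $\z$, so $l_i<q$.

Let $i$ be late, and let $h\in Z_i$. The function $x\mapsto\ell_x(c(h))$ vanishes on the special lines. By (\ref{e:hom}), it is constant on their images under $P$, which include all lines on which $\sigma$ is not injective. So $h$ fixes pointwise every such line through $\z$. As $h$ preserves $\sigma$, it fixes pointwise every line through $\z$ that it preserves.

Thus the line of $a_i$ has a $Z_i$-orbit of $l_i$ lines. The subgroup $Z_{i+1}$ is normal in $Z_i$ by (\ref{e:fix}), so it fixes all of them. For different late $i$ with $l_i>1$, these orbits are therefore disjoint, and the sum of these $l_i$ is at most $|R|=q\delta+1$.

So at most $\delta$ indices have $l_i=q$. By (\ref{e:def}), at most $er$ have $l_i<q$. This gives the first bound. For the second, sum over the late indices the inequalities
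\[
1\le l_i/q+(1-1/p)\log_p(q/l_i),
\]
in which the term $l_i/q$ can be omitted when $l_i=1$, because $e\ge2$.
\end{IEEEproof}

\subsection{The final count}
We may permute, scale, and shift the cells. So it suffices to count $H$ up to monomial equivalence, and $f_0$ up to addition of linear functions. Put $s=n-\delta-r$. By Lemma~\ref{l:quad}, for each $H$ the number of choices of $f_0$ is
\begin{equation}\label{e:f}
q^{D(s)+e(m-\delta)-s}.
\end{equation}

Let $e=1$. Then $H$ is linear and $s=m-\delta$. Up to monomial equivalence, $H$ is determined by the $\delta$ projective points missing from its check matrix, which gives $q^{O(k^2)}$ choices. By (\ref{e:f}) and Lemmas~\ref{l:ext} and~\ref{l:rank}, the number of classes is at most $q$ to the power
\[
D(m-\delta)+\delta n+O(k^2)=D(m)+O(k^2).
\]

Let $e\ge2$. Identify $F^J/H$ with $V$ so that the $r$ linear checks of $H$ induce a fixed surjection $\pi:V\to F^r$. Then $H$ is the kernel of $\sum_j\iota_j(y_j)$, where the maps $\iota_j:F\to V$ are additive and injective, their images meet pairwise in zero, and all $\pi\iota_j$ are $F$-linear.

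Form a $\nu$-uniform hypergraph on the $\nu n$ one-dimensional subspaces of $V$. Its edges are the injective additive maps $\iota$ with $\pi\iota$ linear, taken up to scaling of the argument. An edge consists of the subspaces in its image. Up to monomial equivalence, $H$ is determined by a matching with $n-\delta$ edges.

An edge through the span of a vector $w$ has a unique representative with $\iota(1)=w$, and this determines $\pi\iota$. So the degrees are at most
\[
\Delta=q^{(k-1-r)(e-1)},
\]
and the codegrees are at most $q^{r+2-k}\Delta$. The set of uncovered vertices can be chosen in $q^{O(k^2)}$ ways. If $r\le k/2$, Lemma~\ref{l:ent} bounds the number of matchings by $\Delta^n\exp((1-\nu)n+o(n))$. For every $r$, choosing an edge at the first vertex still to be covered bounds it by $\Delta^nq^{O(k^2)}$.

Multiply by (\ref{e:f}) and by the bound of Lemma~\ref{l:ext}. Since $D(s)=D(n)-(\delta+r)n+O(k^2)$, for $r\le k/2$ the exponent of $q$ is at most
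\[
E+(d-\delta-er)n+o(n).
\]
This is at most $E+o(n)$ by the first bound of Lemma~\ref{l:rank}. For $r>k/2$, the exponent has an extra term $O(n)$. But the second bound gives $d-\delta-er\le-ek/(2p)+O(1)$, so the exponent is less than $E$ for large $k$. Summing over the $O(k^3)$ triples $(\delta,r,d)$ completes the proof.

\section{Remarks and further research}\label{s:rem}
\subsection{Prime and non-prime fields}
For $q=3$ and $q=4$, the numbers of nonequivalent propelinear (or transitive) perfect codes are, respectively,
\[
3^{m(m+1)/2+O(k^2)}\quad\text{and}\quad 4^{n(n-1)/2+kn}\exp(-2n+o(n)).
\]
The codes of \cite{KP}, with a linear base code, form $q^{n^2/2-kn+O(n)}$ classes for every $q$. For prime $q$, they attain the total number up to a factor $q^{O(k^2)}$. For $e\ge2$, they fall short of it by a factor $q^{ekn+O(n)}$.

\subsection{An asymptotic formula}
Our results do not give the number of classes up to a factor $1+o(1)$. They show that a typical transitive perfect code has a system of cells covering all but $O(\ln N)$ coordinates. They do not show that it is equivalent to some $C(H,f)$.

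\begin{problem}
Classify the structures on the set $R$ for which the bounds of Section~\ref{s:up} are attained, and find an asymptotic formula for the number of transitive perfect codes. For $e\ge2$, is almost every such code equivalent to one from Theorem~\ref{t:con}?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BMRS} J.~Borges, I.~Yu.~Mogilnykh, J.~Rif\`a, and F.~I.~Solov'eva, ``On the number of nonequivalent propelinear extended perfect codes,'' \emph{Electron. J. Combin.}, vol.~20, no.~2, 2013; arXiv:1303.0680.
\bibitem{Del} P.~Delsarte, ``An algebraic approach to the association schemes of coding theory,'' \emph{Philips Res. Rep. Suppl.}, no.~10, 1973.
\bibitem{KSS} P.~Keevash, A.~Sah, and M.~Sawhney, ``The existence of subspace designs,'' arXiv:2212.00870.
\bibitem{KN} L.~G.~Kov\'acs and M.~F.~Newman, ``Generating transitive permutation groups,'' \emph{Quart. J. Math. Oxford (2)}, vol.~39, pp.~361--372, 1988.
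\bibitem{KP} D.~S.~Krotov and V.~N.~Potapov, ``Propelinear 1-perfect codes from quadratic functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014; arXiv:1301.0014.
\bibitem{KP2} D.~S.~Krotov and V.~N.~Potapov, ``Constructions of transitive latin hypercubes,'' \emph{European J. Combin.}, vol.~54, pp.~51--64, 2016.
\bibitem{Lin} B.~Lindstr\"om, ``On group and nongroup perfect codes in $q$ symbols,'' \emph{Math. Scand.}, vol.~25, pp.~149--158, 1969.
\bibitem{Lur} Z.~Luria, ``New bounds on the number of $n$-queens configurations,'' arXiv:1705.05225.
\bibitem{Mog} I.~Yu.~Mogilnykh, ``On $q$-ary propelinear perfect codes based on regular subgroups of the general affine group,'' \emph{Probl. Inf. Transm.}, vol.~58, no.~1, 2022; arXiv:2112.08659.
\bibitem{MS} I.~Yu.~Mogilnykh and F.~I.~Solov'eva, ``Transitive nonpropelinear perfect codes,'' \emph{Discrete Math.}, vol.~338, no.~3, pp.~174--182, 2015.
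\bibitem{Pot} V.~N.~Potapov, ``A lower bound for the number of transitive perfect codes,'' \emph{J. Appl. Ind. Math.}, vol.~1, no.~3, pp.~373--379, 2007.
\bibitem{Pyb} L.~Pyber, ``Enumerating finite groups of given order,'' \emph{Ann. of Math.}, vol.~137, pp.~203--220, 1993.
\bibitem{RBH} J.~Rif\`a, J.~M.~Basart, and L.~Huguet, ``On completely regular propelinear codes,'' in \emph{Proc. AAECC-6}, Lecture Notes in Comput. Sci., vol.~357, pp.~341--355, 1989.
\bibitem{RT} C.~M.~Roney-Dougal and G.~Tracey, ``Subgroups of symmetric groups: enumeration and asymptotic properties,'' arXiv:2503.05416.
\bibitem{Sch} J.~Sch\"onheim, ``On linear and nonlinear single-error-correcting $q$-nary perfect codes,'' \emph{Inform. Control}, vol.~12, pp.~23--26, 1968.
\bibitem{Vas} Yu.~L.~Vasil'ev, ``On nongroup close-packed codes,'' \emph{Probl. Kibern.}, vol.~8, pp.~337--339, 1962 (in Russian).
\end{thebibliography}
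\end{document}
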